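\documentclass[10pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Spec}{\mathrm{Spec}}
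\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\can}{\mathrm{can}}

\begin{document}

\title{The direct summand conjecture fails for $E_\infty$-algebras in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andr\'e and Bhatt proved that a regular ring splits off from its finite extensions and from the coherent cohomology of its alterations. We ask whether it splits off from every $E_\infty$-algebra that is perfect as a complex and is generically a finite extension. The answer is yes in characteristic $0$ and in characteristic $p$. We show that it is no for every regular local ring of mixed characteristic and dimension at least $4$. The counterexamples are ordinary finite flat covers outside a closed set of codimension $4$, and can be chosen \'etale after inverting $p$. We also show that Bhatt's theorem fails for proper holomorphic maps of complex manifolds.
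\end{abstract}
\maketitle

\section{Introduction}

This paper decides whether the direct summand theorem extends to commutative algebras in the derived category. Let $R$ be a regular local ring with fraction field $K$. By a {\em spectral cover} of $R$ we mean an $E_\infty$-$R$-algebra $A$ which is perfect as a complex of $R$-modules, and whose generic fibre $A \otimes_R K$ is nonzero and concentrated in degree $0$. We say that $A$ {\em splits} if the unit $R \to A$ has a retraction in $D(R)$. Our main result is:

\begin{theorem}
\label{thm:Main}
Let $R$ be a regular local ring of mixed characteristic $(0,p)$ and dimension at least $4$, and choose a regular sequence $p,x,y,z$ in its maximal ideal. Let $r$ be a positive multiple of $p^{10}$, and let $B$ be a commutative $R[\frac1p]$-algebra with a basis of $r$ elements, one of which is $1$. Then $R$ has a spectral cover $A$ such that:
\begin{enumerate}
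\item There is an equivalence of algebras $A[\frac1p] \simeq B$.
\item Over the complement of $V(p,x,y,z)$, the algebra $A$ is an ordinary finite locally free algebra of rank $r$.
\item The nonzero class $[\frac{1}{pxyz}] \in H^4_{(p,x,y,z)}(R)$ maps to $0$ in $H^4_{(p,x,y,z)}(A)$.
\end{enumerate}
In particular, $A$ does not split.
\end{theorem}

For instance, $B$ may be the trivial cover $R[\frac1p]^r$. If $\dim(R) = 4$, then $H^0(A)$ is a finite extension of $R$, and all other cohomology modules of $A$ have finite length.

The spectral covers that arise in algebraic geometry do split. For finite extensions, this is Hochster's direct summand conjecture, proved by Hochster \cite{Hochster} in equal characteristic, by Heitmann \cite{Heitmann} in dimension $3$, and by Andr\'e \cite{Andre} in general. It follows that connective spectral covers split, as these map to their $H^0$. For $A = R\Gamma(X,\cO_X)$ with $X \to \Spec(R)$ an alteration, the splitting is de Jong's derived form of the conjecture, proved by Kov\'acs \cite{Kovacs} in characteristic $0$ and by Bhatt \cite[Theorem 1.2]{Bhatt} in general. Bhatt's later theorem on absolute integral closures \cite{BhattCM} strengthens both results.

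In equal characteristic, geometry is irrelevant: the classical arguments, with the trace and with Frobenius, use nothing beyond the multiplication.

\begin{theorem}
\label{thm:Equal}
Let $R$ be a regular local ring containing a field. Then every spectral cover of $R$ splits.
\end{theorem}

Thus {\em a regular local ring of dimension at least $4$ splits off from all its spectral covers if and only if it contains a field.}

In characteristic $p$, our proof of Theorem~\ref{thm:Equal} only needs $A \otimes_R K \neq 0$. In characteristic $0$, it needs the Euler characteristic of $A \otimes_R K$ to be nonzero, and some such hypothesis is necessary. The example showing this is geometric, and disproves the complex analytic analog of \cite[Theorem 1.2]{Bhatt}:

\begin{theorem}
\label{thm:Analytic}
There exist a complex manifold $X$ and a proper surjective holomorphic map $f:X \to \mathbf{C}^3$ such that $\cO_{\mathbf{C}^3} \to Rf_* \cO_X$ does not split over any neighbourhood of $0$.
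\end{theorem}

\begin{remark}
We comment on the scope of Theorem~\ref{thm:Main}.
\begin{enumerate}
\item It is a negative result, and the statement it refutes has not, as far as we know, been conjectured in print. It shows that the difficulty of the mixed characteristic case is intrinsic. The traces and power operations that settle the equal characteristic case make sense for all spectral covers, and no argument valid in that generality can prove the theorems of Andr\'e and Bhatt. The key step of \cite{Bhatt} already fails for spectral covers; see Remark~\ref{rmk:AlmostPurity}.
\item We do not settle the mixed characteristic case in dimensions $2$ and $3$. In dimension at most $1$, every complex is the sum of its cohomology, so all spectral covers split.
\item The closest earlier counterexamples known to us are those of Roberts \cite{Roberts} and V\'elez \cite{Velez}. Roberts found a solid algebra over a regular ring of characteristic $0$ that is not pure; it is not finite. V\'elez found nonsplit finite extensions of finite projective dimension; there the base is not regular. Both phenomena occur in equal characteristic.
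\end{enumerate}
\end{remark}

\subsection{The strategy of the proof}

We work on a blowup $Y$ of $\Spec(R)$, covered by four affine opens. Starting from an ordinary finite flat $\cO_Y$-algebra $S$ of rank $r$, we attach a torsion $S$-module $Q$, placed in degree $3$, along a map $\theta:Q \to S[1]$. This map is chosen so that $[\frac{1}{pxyz}]$ dies in the resulting extension of $Q$ by $S$. The problem is to put an $E_\infty$-structure on the extension, and there are infinitely many obstructions to doing so.

The first obstruction vanishes if $\id_Q \otimes_S \theta = 0$. The trace argument rules out such data when $r$ is invertible. We produce them from explicit vector bundles on $\mathbf{P}^3$ when $r$ is highly divisible by $p$. This step is impossible in characteristic $0$.

The remaining obstructions are nonlinear in $\theta$. We arrange that $\theta$ and the nullhomotopy of $\id_Q \otimes_S \theta$ are given by \v{C}ech cochains of degree at least $2$. Rationally, such cochains can be replaced by differential forms of degree at least $2$ on a $3$-simplex, and any product of two such forms is zero. Using divided powers, the same can be done integrally after multiplying $\theta$ by $p^4$. This step is useless in characteristic $p$. Since the loss $p^4$ is independent of $r$, the two steps can be combined in mixed characteristic.

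Differential forms with divided powers on simplices are due to Cartan \cite{Cartan} and Miller \cite{Miller}. The general idea of removing obstructions to a multiplication by rescaling a class is also not ours; we learnt it from Heitmann \cite{Heitmann} and Burklund \cite{Burklund}.

\subsection{Layout}
Theorem~\ref{thm:Equal} is proved in \S\ref{sec:Equal}. The higher obstructions are dealt with in \S\ref{sec:Mult}, and the vector bundles are constructed in \S\ref{sec:Bundles}. These two sections are combined in \S\ref{sec:Main} to prove Theorem~\ref{thm:Main}. The proof of Theorem~\ref{thm:Analytic}, in \S\ref{sec:Analytic}, is independent of the rest.

\subsection{Notation}
Complexes are graded cohomologically, and $\Lambda := \mathbf{Z}_{(p)}$. For a scheme $Y$, we write $D(Y)$ for the symmetric monoidal $\infty$-category of quasi-coherent complexes. Tensor products are derived unless we say otherwise. We use the basic formalism of $E_\infty$-algebras from \cite{HA}. In particular, commutative differential graded algebras (cdgas) functorially define $E_\infty$-algebras, and limits of $E_\infty$-algebras are computed on underlying complexes. The free $E_\infty$-$S$-algebra on a module $Q$ is $\Sym_S(Q) = \bigoplus_n \Sym^n_S(Q)$, where $\Sym^n_S(Q) = (Q^{\otimes_S n})_{h\Sigma_n}$.

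\section{Equal characteristic}
\label{sec:Equal}

In characteristic $p$, we follow Hochster's argument \cite{Hochster}, with Frobenius replaced by the Tate-valued Frobenius of Nikolaus and Scholze \cite[Definition IV.1.1 and Example IV.1.2]{NS}. We need the following facts. For an $E_\infty$-ring $C$, let $C^{tC_p}$ be the Tate construction for the trivial action of the cyclic group of order $p$. There are two natural maps of $E_\infty$-rings
\[ \can, \varphi: C \to C^{tC_p}. \]
If $C$ is an ordinary $\mathbf{F}_p$-algebra, then every homotopy group of $C^{tC_p}$ is a free $C$-module of rank $1$ via $\can$, and $\varphi(a) = \can(a^p)$ in $\pi_0(C^{tC_p})$ for all $a \in C$.

The next proposition implies Theorem~\ref{thm:Equal}.

\begin{proposition}
\label{prop:Equal}
Let $(R,\fm)$ be a regular local ring with fraction field $K$, and let $A$ be an $E_\infty$-$R$-algebra that is perfect as a complex. Then $R \to A$ splits in either of the following cases:
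\begin{enumerate}
\item $R$ contains $\mathbf{Q}$, and $A \otimes_R K$ has nonzero Euler characteristic.
\item $R$ contains $\mathbf{F}_p$, and $A \otimes_R K \neq 0$.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (1), multiplication followed by the trace gives a map $A \to R\Hom_R(A,A) \to R$. It sends $1$ to the Euler characteristic, which is a unit.

Now consider (2). The map $K \to A \otimes_R K$ splits and $A$ is perfect, so clearing denominators gives a map $\psi:A \to R$ with $\psi(1) \neq 0$. Next, $\can:R \to R^{tC_p}$ splits in $D(R)$, as the target has free homotopy groups. Since $A$ is perfect, we have $A^{tC_p} \simeq A \otimes_R R^{tC_p}$. Hence $\can:A \to A^{tC_p}$ also splits in $D(R)$.

Given an $E_\infty$-ring $C$ and a sequence $a = (a_1,\dots,a_d)$ in $\pi_0(C)$, let $R\Gamma_a(C)$ be the total fibre of the cube of localizations of $C$ at products of the $a_i$. The element $(a_1 \cdots a_d)^{-1}$ at the last vertex defines a class $\eta(C;a) \in \pi_{-d} R\Gamma_a(C)$, which is natural in the pair $(C,a)$. If $a$ is a sequence in $R$, naturality gives
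\[ \varphi(\eta(A;a)) = \eta(A^{tC_p};\can(a^p)) = \can(\eta(A;a^p)). \]
As $\can$ is split, $\eta(A;a) = 0$ implies $\eta(A;a^p) = 0$.

Let $a$ be a regular system of parameters, and suppose that $H^d_\fm(R) \to H^d_\fm(A)$ is not injective. Its kernel then contains the socle generator $\eta(R;a)$, and so contains $\eta(R;a^{p^n})$ for all $n$. This kernel is killed by $\psi(1)$, so $\psi(1) \in \bigcap_n (a_1^{p^n},\dots,a_d^{p^n}) = 0$, a contradiction. Thus $H^d_\fm(R) \to H^d_\fm(A)$ is injective. By local duality, it is Matlis dual to the evaluation map $\Hom_{D(R)}(A,R) \to R$, which is therefore surjective.
\end{proof}

\section{Multiplications on extensions}
\label{sec:Mult}

\begin{notation}
\label{not:Cech}
Let $Y$ be a separated $\Lambda$-scheme with an affine open cover $U_0,\dots,U_3$. The letters $\tau$ and $\rho$ denote nonempty subsets of $\{0,1,2,3\}$. Write $\cO_\rho$ for the direct image of the structure sheaf of $\bigcap_{i \in \rho} U_i$; this is a flat quasi-coherent $\cO_Y$-algebra. Let $\check{C}$ be the \v{C}ech resolution of $\cO_Y$, so $\check{C}^i = \bigoplus_{|\rho| = i+1} \cO_\rho$. Consider the subcomplex
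\[ \sigma := (\check{C}^2 \to \check{C}^3) \subset \check{C}, \]
placed in degrees $2$ and $3$, and let $\iota:\sigma \to \check{C} \simeq \cO_Y$ be the resulting map in $D(Y)$.
\end{notation}

This section proves the following criterion.

\begin{proposition}
\label{prop:Mult}
Let $S$ be an $E_\infty$-algebra in $D(Y)$, let $Q$ be an $S$-module, and let $\theta:Q \to S \otimes \sigma[1]$ be an $S$-linear map. Assume that
\[ \id_Q \otimes_S \theta: Q \otimes_S Q \to Q \otimes \sigma[1] \]
is null as a map of $S$-modules. Then there exists an $E_\infty$-$S$-algebra $\cA$ whose unit fits into an exact triangle
\[ S \to \cA \to Q \xrightarrow{\ \pm p^4 \iota \theta\ } S[1]. \]
\end{proposition}

We first show, in effect, that $p^4 \iota$ factors through a square-zero ideal of $\cO_Y$.

\begin{construction}
\label{cons:Forms}
Let
\[ \Omega_\tau := \mathbf{Q}[t_i, dt_i : i \in \tau]\Big/\Big(\sum t_i - 1, \sum dt_i\Big) \]
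be the cdga of polynomial forms on the simplex $\Delta^\tau$. Let $\nabla_\tau \subset \Omega_\tau$ be the $\Lambda$-subalgebra generated by the elements $(pt_i)^n/n!$ and $p\,dt_i$. It is stable under the differential and under restriction to faces. Fix $i_0 \in \tau$. Since $p^n/n! \in \Lambda$, the divided powers of $pt_{i_0} = p - \sum_{i \neq i_0} pt_i$ are redundant as generators. So $\nabla_\tau$ is the divided power de Rham complex over $\Lambda$ in the variables $pt_i$, $i \neq i_0$. In particular, its terms are free, and $\Lambda \to \nabla_\tau$ is a quasi-isomorphism.

Let $\fa_\tau \subset \nabla_\tau$ be the dg ideal of forms of degree at least $2$. As $\dim(\Delta^\tau) \leq 3$, we have $\fa_\tau^2 = 0$. Define three more cdgas:
\[ \overline{\nabla}_\tau := \nabla_\tau/\fa_\tau, \qquad \nabla'_\tau := \mathrm{cone}(\fa_\tau \to \nabla_\tau), \qquad \nabla''_\tau := \overline{\nabla}_\tau \oplus \fa_\tau[1]. \]
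In the last two, the product of any two elements of $\fa_\tau[1]$ is zero. The last one makes sense because $\fa_\tau$ is a $\overline{\nabla}_\tau$-module. There is a surjection of cdgas $\nabla'_\tau \to \nabla''_\tau$, and the preimage of the subalgebra $\overline{\nabla}_\tau$ is $\nabla_\tau$. Thus
\begin{equation}
\label{eq:StrictPullback}
\nabla_\tau = \nabla'_\tau \times_{\nabla''_\tau} \overline{\nabla}_\tau,
\end{equation}
and this is a homotopy pullback.

We now glue these algebras over $Y$. Order the pairs $\tau \subset \rho$ by declaring $(\tau,\rho) \leq (\tau',\rho')$ if $\tau' \subset \tau$ and $\rho \subset \rho'$. For a contravariant diagram $\tau \mapsto F_\tau$ in $D(\Lambda)$, set
\[ \textstyle\int F := \lim_{(\tau,\rho)} \cO_\rho \otimes_\Lambda F_\tau \in D(Y). \]
This operation is exact, and carries diagrams of $E_\infty$-algebras to $E_\infty$-algebras. For each $\rho_0$, the poset of pairs with $\rho \subset \rho_0$ is contractible, because $(\tau,\rho) \leq (\tau,\rho_0) \geq (\rho_0,\rho_0)$. By cofinality, $\int \Lambda \simeq \lim_\rho \cO_\rho \simeq \cO_Y$, and hence $\int \nabla \simeq \cO_Y$. Put
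\[ \textstyle \overline{D} := \int \overline{\nabla}, \qquad D' := \int \nabla', \qquad D'' := \int \nabla'', \qquad M := \int \fa[1]. \]
Then $D'' = \overline{D} \oplus M$ is a graded $E_\infty$-algebra with $\overline{D}$ in weight $0$ and $M$ in weight $1$. By \eqref{eq:StrictPullback}, we have $\cO_Y \simeq D' \times_{D''} \overline{D}$, so there is an exact triangle
\begin{equation}
\label{eq:Triangle}
\cO_Y \to D' \xrightarrow{\ \delta\ } M \xrightarrow{\ \epsilon\ } \cO_Y[1].
\end{equation}
Up to sign, $\epsilon$ is induced by the inclusions $\fa_\tau \subset \nabla_\tau$.
\end{construction}

\begin{lemma}
\label{lem:Whitney}
There is a map $w:\sigma[1] \to M$ with $\epsilon w = \pm p^4 \iota[1]$.
\end{lemma}
\begin{proof}
Let $C^*(\Delta^\tau)$ be the simplicial cochain complex with coefficients in $\Lambda$. Whitney's map $W:C^*(\Delta^\tau) \to \Omega_\tau$ sends the cochain dual to a face $\{i_0 < \dots < i_k\}$ to
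\[ k! \sum_{j=0}^k (-1)^j\, t_{i_j}\, dt_{i_0} \cdots \widehat{dt_{i_j}} \cdots dt_{i_k}. \]
It is a chain map, commutes with restriction to faces, and sends the constant $0$-cochain $1$ to $1$; see \cite[Chapter IV]{Whitney}. Each term above has $k+1 \leq 4$ factors, so $p^4 W$ takes values in $\nabla_\tau$. Restricting \v{C}ech cochains to the faces of $\Delta^\tau$ now gives compatible chain maps
\[ \check{C} \to \cO_\rho \otimes C^*(\Delta^\tau) \xrightarrow{\ p^4 W\ } \cO_\rho \otimes \nabla_\tau. \]
They restrict to $p^4$ times the unit on $\cO_Y \subset \check{C}$, and they carry $\sigma$ into $\cO_\rho \otimes \fa_\tau$. Passing to the limit proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Mult}]
Set $\theta' := w\theta: Q \to S \otimes M$, so $\id_Q \otimes_S \theta'$ is null. We begin in the category of $\mathbf{N}$-graded $S$-modules, with $Q$ in weight $1$. Consider the pushout of graded $E_\infty$-$S$-algebras
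\[ F := \Sym_S(Q) \otimes_{\Sym_S(\Sym^2_S Q)} S, \]
where $\Sym^2_S Q$ maps to $S$ by zero. Its parts of weight $0$, $1$, $2$ are $S$, $Q$, $0$. Discarding the weights $> 2$ is a localization compatible with the tensor product. Applying it to $F$ gives a graded algebra $A_0 = S \oplus Q$ with the following property: if $C$ is a graded $E_\infty$-$S$-algebra in weights $\leq 2$, then a map $f:Q \to C_1$ extends to an algebra map $A_0 \to C$ as soon as
\begin{equation}
\label{eq:Square}
\Sym^2_S Q \xrightarrow{\ \Sym^2 f\ } \Sym^2_S C_1 \to C_2
\end{equation}
is null.

Take $C := A_0 \otimes D''$, so that
\[ C_0 = S \otimes \overline{D}, \qquad C_1 = (Q \otimes \overline{D}) \oplus (S \otimes M), \qquad C_2 = Q \otimes M. \]
Take $f := (u,\theta')$, where $u$ comes from the unit of $\overline{D}$. Factoring $f$ through the diagonal $Q \to Q \oplus Q$, we see that \eqref{eq:Square} factors through
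\[ \Sym^2_S(Q \oplus Q) = \Sym^2_S Q \ \oplus\ (Q \otimes_S Q) \ \oplus\ \Sym^2_S Q \ \longrightarrow\ C_2. \]
On the outer summands, this map factors through the weight $2$ parts of $A_0$ and $S \otimes D''$ respectively, and both of these are zero. On the middle summand, it is $\id_Q \otimes_S \theta'$. So \eqref{eq:Square} is null, and $f$ extends to an $S$-algebra map $A_0 \to C$.

Now forget the gradings. The map just constructed and the map $D' \to D'' \to C$ define an algebra map $\Phi$ from the coproduct $A_0 \otimes D'$ to $C$. Let $\cA$ be the pullback of the diagram of $E_\infty$-$S$-algebras
\[ A_0 \otimes D' \xrightarrow{\ \Phi\ } A_0 \otimes D'' \longleftarrow A_0 \otimes \overline{D}, \]
where the second map is the standard inclusion. As a module, $\cA$ is the fibre of the map $A_0 \otimes D' \to A_0 \otimes M$ induced by $\Phi$. With respect to the decomposition $A_0 = S \oplus Q$, this map is
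\[ \begin{pmatrix} \id_S \otimes \delta & \theta'' \\ 0 & \id_Q \otimes \delta \end{pmatrix} : (S \otimes D') \oplus (Q \otimes D') \to (S \otimes M) \oplus (Q \otimes M), \]
where $\theta''$ is $\theta' \otimes \id$ followed by the action of $D'$ on $M$. By \eqref{eq:Triangle}, the diagonal entries have fibres $S$ and $Q$. We obtain an exact triangle $S \to \cA \to Q$. Its first map is induced by the map of pullback diagrams coming from $S \to A_0$, so it is the unit. Up to sign, its boundary map is
\[ Q \to Q \otimes D' \xrightarrow{\ \theta''\ } S \otimes M \xrightarrow{\ \epsilon\ } S[1], \]
which equals $\epsilon \theta' = \pm p^4 \iota \theta$.
\end{proof}

\section{Two vector bundles on $\mathbf{P}^3$}
\label{sec:Bundles}

\begin{notation}
Let $P := \mathbf{P}^3_\Lambda$, with coordinates $T_0,\dots,T_3$, and write a subscript $0$ for reduction of a bundle modulo $p$. Set $\omega := \cO(-4)$. We identify $H^3(P,\omega)$ with $\Lambda$ using the generator $\kappa := [\frac{1}{T_0T_1T_2T_3}]$. A class in $H^3(P,\sHom(\cV,\cV') \otimes \omega)$ is represented by a homomorphism $\cV \to \cV' \otimes \omega$ over $\{T_0T_1T_2T_3 \neq 0\}$, and we describe operations on such classes by formulas in local sections.
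\end{notation}

The next proposition supplies the linear algebra needed to verify the hypothesis of Proposition~\ref{prop:Mult}.

\begin{proposition}
\label{prop:Bundles}
Let $r \geq 4$. There exist vector bundles $\cN$ and $\cF$ on $P$ of ranks $r-1$ and $r$, a section $v \in H^0(P,\cF)$, a map $\mu:\cN \otimes \cF \to \cF$, and classes
\[ \alpha \in H^3(P,\cF^\vee \otimes \omega), \qquad \nu \in H^3(P,\sHom(\cF,\cN) \otimes \omega) \]
with the following properties:
\begin{enumerate}
\item The bundle $\cN$ is trivial on $\{T_0 \neq 0\}$, and $\mu(n,\mu(n',s)) = 0$ for all local sections $n,n',s$.
\item We have $\alpha(v) = \kappa$ and $\nu(v) = 0$.
\item The class $\xi \in H^3(P,\sHom(\cN \otimes \cF,\cN) \otimes \omega)$ given by
\[ \xi(n,s) := \alpha(s)\, n - \nu(\mu(n,s)) \]
is zero.
\item The class $\xi' \in H^3(P,\sHom(\cF \otimes \cF,\cF) \otimes \omega)$ given by
\[ \xi'(s,s') := \alpha(s)\, s' + \mu(\nu(s),s') \]
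has the form $r\zeta$, where $T_0 \cdot \zeta = 0$.
\end{enumerate}
\end{proposition}

We check (3) and (4) by pairing with sections, using the following form of Serre duality.

\begin{lemma}
\label{lem:Duality}
Let $\cV$ be a vector bundle on $P$, and let $s_1,\dots,s_n \in H^0(P,\cV)$ reduce to a basis of $H^0(\cV_0)$, where $n \leq 3$. Then pairing with the $s_i$ gives an isomorphism $H^3(P,\cV^\vee \otimes \omega) \simeq \Lambda^n$, and $H^3(P,\cV^\vee \otimes \omega(1)) = 0$.
\end{lemma}
\begin{proof}
Top cohomology commutes with reduction modulo $p$. By Serre duality, the pairing map is thus an isomorphism modulo $p$. Its source is finitely generated and its target is free, so it is an isomorphism by Nakayama's lemma. A nonzero section of $\cV_0(-1)$ would give four independent sections of $\cV_0$. So $H^0(\cV_0(-1)) = 0$, and the second claim follows in the same way.
\end{proof}

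\begin{proof}[Proof of Proposition~\ref{prop:Bundles}]
{\em The bundles.} Set $e := r+1$. Consider the $r$ distinct monomials of degree $e$
\[ m_i := T_0^{e+1-i}T_1^{i-1} \ \ (1 \leq i \leq r-3), \qquad m_{r-2} := T_1^e, \qquad m_{r-1} := T_2^e, \qquad m_r := T_3^e, \]
and the monomial $h := T_0^4(T_1T_2T_3)^{e-1}$ of degree $3e+1$. The $m_i$ have no common zero, and none of them divides $h$. Define vector bundles
\begin{align*}
\cE &:= \mathrm{coker}\big(\cO(-e) \xrightarrow{(m_1,\dots,m_r)} \cO^{\oplus r}\big), \\
\cF &:= \mathrm{coker}\big(\cO(-3e-1) \xrightarrow{(h,m_1,\dots,m_r)} \cO \oplus \cO(-2e-1)^{\oplus r}\big),
\end{align*}
and put $\cG := \cE(-2e-1)$ and $\cN := \cE(-4e-1)$. As $m_1 = T_0^e$, the bundle $\cN$ is trivial on $\{T_0 \neq 0\}$. The bundle $\cF$ has a generator $v$ of degree $0$ and generators $w_1,\dots,w_r$ of degree $2e+1$, subject to $hv + \sum m_i w_i = 0$. So there is an exact sequence
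\[ 0 \to \cO \xrightarrow{\ v\ } \cF \to \cG \to 0. \]
Since no $m_i$ divides $h$, the class $[\frac{1}{hT_0T_1T_2T_3}] \in H^3(P,\omega(-3e-1))$ is sent to $(\kappa,0,\dots,0)$ by $(h,m_1,\dots,m_r)$. Therefore
\begin{equation}
\label{eq:kv}
\kappa \cdot v = 0 \quad \text{in } H^3(P,\cF \otimes \omega).
\end{equation}

{\em Homomorphisms modulo $p$.} An endomorphism of $\cE_0$ lifts to a constant $r \times r$ matrix having $(m_1,\dots,m_r)$ as an eigenvector, with constant eigenvalue. The $m_i$ are linearly independent, so this matrix is scalar. Thus $\End(\cE_0) = \mathbf{F}_p$, which forces $\Hom(\cE_0,\cE_0(-i)) = 0$ for $i > 0$. The Koszul complex on the $m_i$ embeds $\cE_0$ in a sum of copies of $\cO(e)$, and hence embeds $\cG_0$ in a sum of copies of $\cO(-e-1)$. As $\cF$ is generated in degrees $\leq 2e+1$, we conclude that
\begin{equation}
\label{eq:Vanishing}
H^0(\cG_0) = 0, \qquad \Hom(\cN_0,\cN_0 \otimes \cG_0) = 0, \qquad \Hom(\cF_0,\cG_0 \otimes \cG_0) = 0.
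\end{equation}

{\em The map $\mu$.} Define $\phi:\cF \to \cF(3e+1)$ by
\[ \phi(v) = m_1 w_2, \qquad \phi(w_1) = -h w_2, \qquad \phi(w_i) = 0 \ \ (i \geq 2). \]
This respects the relation, and $\phi^2 = 0$. The row $(m_2,-m_1,0,\dots,0)$ defines a map $\cE \to \cO(e)$, and hence a map $\lambda:\cN \to \cO(-3e-1)$. Set $\mu(n,s) := \lambda(n)\phi(s)$. Then (1) holds.

{\em The classes $\alpha$ and $\nu$.} Evaluation at $v$ is a surjection $\cF^\vee \to \cO$, and $H^3$ is right exact. So we can choose $\alpha$ with $\alpha(v) = \kappa$. Write $\mu_v := \mu(-,v):\cN \to \cF$. Its projection to $\cG$ is $\lambda \cdot m_1 w_2$, which is nonzero modulo $p$. By Serre duality, the map
\[ H^3(P,\sHom(\cG,\cN) \otimes \omega) \to \Lambda, \qquad \nu \mapsto \tr(\nu \circ \mu_v) \]
is then nonzero modulo $p$, and so is surjective. Choose $\nu$ with $\tr(\nu \circ \mu_v) = r-1$, and pull it back along $\cF \to \cG$. Then (2) holds.

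{\em Proof of (3).} By \eqref{eq:Vanishing}, the map $n \mapsto n \otimes v$ is a basis of $\Hom(\cN_0,\cN_0 \otimes \cF_0)$. Its pairing with $\xi$ is
\[ \tr\, \xi(-,v) = (r-1) - \tr(\nu \circ \mu_v) = 0. \]
So $\xi = 0$ by Lemma~\ref{lem:Duality}.

{\em Proof of (4).} Let $\cF'$ be the quotient of $\cF \otimes \cF$ by the subbundle spanned by $v \otimes v$. By (2) and \eqref{eq:kv}, we have $\xi'(v,v) = \kappa \cdot v = 0$. So $\xi'$ is the image of a class $\xi'' \in H^3(P,\sHom(\cF',\cF) \otimes \omega)$. The exact sequence
\[ 0 \to \cG \oplus \cG \to \cF' \to \cG \otimes \cG \to 0 \]
and \eqref{eq:Vanishing} give $\Hom(\cF_0,\cF'_0) = \Hom(\cF_0,\cG_0)^{\oplus 2} = \End(\cG_0)^{\oplus 2}$. This space has the basis $s \mapsto v \otimes s$, $s \mapsto s \otimes v$. The pairings of these two maps with $\xi''$ are
\[ \tr\, \xi'(v,-) = \mathrm{rank}(\cF) = r \qquad \text{and} \qquad \tr\, \xi'(-,v) = 1 + \tr(\mu_v \circ \nu) = r. \]
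By Lemma~\ref{lem:Duality}, the class $\xi''$ is $r$ times a class killed by $T_0$. The same is then true of $\xi'$.
\end{proof}

\section{The counterexample in mixed characteristic}
\label{sec:Main}

\begin{notation}
Let $R$, $x$, $y$, $z$, $r$ and $B$ be as in Theorem~\ref{thm:Main}. Set
\[ (f_0,f_1,f_2,f_3) := (p^{10},x^2,y^2,z^2), \qquad I := (f_0,f_1,f_2,f_3), \qquad c := p^5xyz. \]
Let $Y$ be the blowup of $\Spec(R)$ along $I$. The $f_i$ define an affine map $\pi:Y \to P$ with $\pi^*\cO(1) = I\cO_Y$ and $\pi^*T_i = f_i$. We use Notation~\ref{not:Cech} for the cover by the opens $\{T_i \neq 0\}$. We pull back the data of Proposition~\ref{prop:Bundles} to $Y$ without changing their names.

Let $Z \subset Y$ be the Cartier divisor defined by $I^4\cO_Y$, so that $\omega = \cO_Y(Z)$. Its complement $j:U \hookrightarrow Y$ is identified with $\Spec(R) \setminus V(I)$. Since $c^2 = f_0f_1f_2f_3 \in I^4$, we have
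\begin{equation}
\label{eq:c2}
c^2 = 0 \quad \text{on } Z.
\end{equation}
\end{notation}

We first construct the ordinary cover that we are going to modify.

\begin{lemma}
\label{lem:S}
There is a commutative $\cO_Y$-algebra structure on $S := \cO_Y \oplus \cN$ such that $S[\frac1p] \simeq B$, and such that the product of any two sections of $\cN$ vanishes on the divisor $2Z$.
\end{lemma}
\begin{proof}
The open set $Y[\frac1p] = \Spec(R[\frac1p])$ lies in $\{T_0 \neq 0\}$, so $\cN[\frac1p]$ is free of rank $r-1$. We may therefore identify $(\cO_Y \oplus \cN)[\frac1p]$ with $B$ in such a way that $(1,0)$ corresponds to $1$. By quasi-compactness, $\cN \cdot \cN \subset p^{-k}(\cO_Y \oplus \cN)$ for some $k \geq 0$. Put $S := \cO_Y \oplus p^{k+80}\cN$. Then $(p^{k+80}\cN)^2 \subset p^{80}S$, so $S$ is a subalgebra. As $p^{80} \in I^8$, the lemma follows on identifying $p^{k+80}\cN$ with $\cN$.
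\end{proof}

By Proposition~\ref{prop:Bundles}(1), the formula
\[ n \cdot s := c\,\mu(n,s) \]
makes $\cT_2 := \cF|_{2Z}$ into an $S$-module. Its quotient $\cT := \cF|_Z$ is a module over $\Sb := S|_Z = \cO_Z \oplus \cN|_Z$. Set $\Sigma := \omega \otimes \sigma[3]$. This is a complex $\Sigma^{-1} \xrightarrow{d} \Sigma^0$ of flat $\cO_Y$-modules, with a map $\iota:\Sigma \to \omega[3]$. The following lemma is the heart of the construction.

\begin{lemma}
\label{lem:Theta}
There is a map $\overline{\theta}:\cT \to \Sb \otimes \Sigma$ in the derived category of $\Sb$-modules such that:
\begin{enumerate}
\item The map $\iota\overline{\theta}$ sends $v \in H^0(Y,\cT)$ to the image of $c\kappa$ in $H^3(Y,\Sb \otimes \omega)$.
\item The map $\overline{\theta} \otimes_{\Sb} \id_{\cT}$ is null.
\item The map $\overline{\theta} \otimes_{S} \id_{\cT}$ is null.
\end{enumerate}
\end{lemma}
\begin{proof}
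On $Y$, multiplication by $f_0$ factors as $\cO_Y \xrightarrow{T_0} I\cO_Y \subset \cO_Y$, and $f_0$ divides $r$. So both $\xi$ and $\xi'$ vanish on $Y$, by Proposition~\ref{prop:Bundles}(3) and (4). Represent $\alpha$ and $\nu$ by \v{C}ech $3$-cochains, that is, by maps
\[ \alpha:\cF \to \Sigma^0, \qquad \nu:\cF \to \cN \otimes \Sigma^0. \]
The vanishing of $\xi$ and $\xi'$ provides \v{C}ech $2$-cochains $g:\cN \otimes \cF \to \cN \otimes \Sigma^{-1}$ and $g':\cF \otimes \cF \to \cF \otimes \Sigma^{-1}$ with
\begin{align}
\label{eq:g} dg(n,s) &= \alpha(s)\,n - \nu(\mu(n,s)), \\
\label{eq:gprime} dg'(s,s') &= \alpha(s)\,s' + \mu(\nu(s),s').
\end{align}

We now restrict to $Z$, and use \eqref{eq:c2} and $\cN \cdot \cN = 0$ without further comment. Resolve $\cT$ by the two-term complex of $\Sb$-modules $\cK = (\cK^{-1} \subset \cK^0)$, where $\cK^0 := \Sb \otimes_{\cO_Z} \cF|_Z$ and $\cK^{-1}$ is the kernel of the action map $\cK^0 \to \cT$. As an $\cO_Z$-module, $\cK^{-1}$ is identified with $(\cN \otimes \cF)|_Z$ via
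\[ n \otimes s \mapsto [n,s] := n \otimes s - 1 \otimes c\,\mu(n,s). \]
We have $n' \cdot [n,s] = -c\,[n',\mu(n,s)]$. Define
\begin{align*}
\theta^0&:\cK^0 \to \Sb \otimes \Sigma^0, & a \otimes s &\mapsto a \cdot (c\,\alpha(s) + \nu(s)), \\
\theta^{-1}&:\cK^{-1} \to \Sb \otimes \Sigma^{-1}, & [n,s] &\mapsto c\,g(n,s).
\end{align*}
The first map is $\Sb$-linear by definition. So is the second, because $\theta^{-1}(n' \cdot [n,s])$ and $n' \cdot \theta^{-1}([n,s])$ are both zero. By \eqref{eq:g},
\[ \theta^0([n,s]) = c\,\alpha(s)\,n - c\,\nu(\mu(n,s)) = d\theta^{-1}([n,s]). \]
So these maps form a chain map $\cK \to \Sb \otimes \Sigma$, which defines $\overline{\theta}$. As $\theta^0(1 \otimes v) = c\,\alpha(v) + \nu(v)$, part (1) follows from Proposition~\ref{prop:Bundles}(2).

For (2), note that the terms of $\Sb \otimes \Sigma$ are flat over $\Sb$. Hence the derived tensor product $\overline{\theta} \otimes_{\Sb} \id_\cT$ factors through the chain map $\cK \otimes_{\Sb} \cT \to \cT \otimes \Sigma$ obtained from the termwise, underived, tensor product. It suffices to show that this chain map is nullhomotopic. In degree $-1$, it sends $[n,s] \otimes s'$ to $c^2\mu(g(n,s),s') = 0$. In degree $0$, by \eqref{eq:gprime}, it is
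\[ \cF|_Z \otimes_{\cO_Z} \cT \to \cT \otimes \Sigma^0, \qquad s \otimes s' \mapsto c\,\alpha(s)\,s' + c\,\mu(\nu(s),s') = c\,dg'(s,s'). \]
Consider $cg':\cF|_Z \otimes_{\cO_Z} \cT \to \cT \otimes \Sigma^{-1}$. It is $\Sb$-linear, since $\cN$ acts on its source and target through multiples of $c$. It vanishes on the boundary
\[ s \otimes c\,\mu(n,s') - c\,\mu(n,s) \otimes s' \]
of $[n,s] \otimes s'$, which is again a multiple of $c$. So $cg'$ is the required nullhomotopy.

For (3), we claim that
\begin{equation}
\label{eq:Formal}
\Sb \otimes_S \cT \simeq \cT \oplus \cT(-Z)[1]
\end{equation}
as complexes of $\Sb$-modules, where $\Sb$ acts through the left factor. For any $S$-module $\mathcal{M}$ in degree $0$, the complex $\Sb \otimes_S \mathcal{M}$ has $H^0 = \mathcal{M}|_Z$ and $H^{-1} = \ker(\mathcal{M}(-Z) \to \mathcal{M})$, and no other cohomology. As $\cT_2$ is locally free on $2Z$, the map $\Sb \otimes_S \cT_2 \to \Sb \otimes_S \cT$ is an isomorphism on $H^0$ and is zero on $H^{-1}$. By naturality, the Postnikov invariant $H^0 \to H^{-1}[2]$ of the target vanishes, which proves \eqref{eq:Formal}. Finally, $\overline{\theta} \otimes_S \id_\cT$ is obtained by tensoring $\overline{\theta}$ over $\Sb$ with $\Sb \otimes_S \cT$. It is therefore null by (2) and \eqref{eq:Formal}.
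\end{proof}

All the ingredients are now available.

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Since $\omega = \cO_Y(Z)$, there is an exact sequence $0 \to S \to S \otimes \omega \to \Sb \otimes \omega \to 0$. Let $\partial:\Sb \otimes \omega \to S[1]$ be its boundary map. Put $Q := \cT[-3]$, and let $\theta$ be the composite
\[ Q \xrightarrow{\ \overline{\theta}[-3]\ } \Sb \otimes \omega \otimes \sigma \xrightarrow{\ \partial \otimes \id\ } S \otimes \sigma[1]. \]
By Lemma~\ref{lem:Theta}(3), the map $\id_Q \otimes_S \theta$ is null. Proposition~\ref{prop:Mult} gives an $E_\infty$-$S$-algebra $\cA$ and an exact triangle
\begin{equation}
\label{eq:Final}
S \to \cA \to Q \xrightarrow{\ \pm p^4 \iota\theta\ } S[1].
\end{equation}
Set $A := R\Gamma(Y,\cA)$. This is an $E_\infty$-$R$-algebra. It is perfect, because $\cA$ has bounded coherent cohomology, $Y$ is proper over $R$, and $R$ is regular. As $Q$ is supported on $Z$, the algebra $A$ agrees with $S$ over $U$. With Lemma~\ref{lem:S}, this proves (1) and (2), and shows that $A$ is a spectral cover.

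It remains to prove (3). We have $H^*_I(A) = H^*_Z(Y,\cA)$. Since $Z$ is a Cartier divisor, we also have
\[ H^4_Z(Y,S) = H^3(Y,j_*(S|_U)/S). \]
In these terms, $\partial$ is induced, up to sign, by the inclusion $\Sb \otimes \omega = S(Z)/S \subset j_*(S|_U)/S$. This inclusion carries $\kappa$ to the \v{C}ech cocycle $\frac{1}{f_0f_1f_2f_3}$. By Lemma~\ref{lem:Theta}(1), the boundary map of \eqref{eq:Final} therefore sends $v \in H^0(Y,\cT) = H^3_Z(Y,Q)$, up to sign, to the image in $H^4_Z(Y,S)$ of
\[ \Big[\frac{p^4 c}{f_0f_1f_2f_3}\Big] = \Big[\frac{p^9xyz}{p^{10}x^2y^2z^2}\Big] = \Big[\frac{1}{pxyz}\Big] \in H^4_I(R). \]
So this class dies in $H^4_Z(Y,\cA) = H^4_I(A)$. It is nonzero in $H^4_I(R)$, because $p,x,y,z$ is a regular sequence.
\end{proof}

\begin{remark}
\label{rmk:AlmostPurity}
The proof of \cite[Theorem 1.2]{Bhatt} rests on a consequence of the almost purity theorem, namely \cite[Proposition 6.2]{Bhatt}: an integral perfectoid algebra almost splits off from the cohomology of any proper cover that is finite \'etale after inverting $p$. This has no analog for $E_\infty$-algebras. Indeed, take $R = \mathbf{Z}_p[[x,y,z]]$ and $B = R[\frac1p]^r$, and let $R_\infty$ be the $p$-adic completion of the ring obtained by adjoining all $p$-power roots of $p,x,y,z$. Then $A \otimes_R R_\infty$ is a perfect $E_\infty$-algebra that becomes a trivial \'etale cover after inverting $p$. It kills the class $[\frac{1}{pxyz}] \in H^4_I(R_\infty)$, which is not annihilated by $p^{1/p}$. So it is not almost split.
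\end{remark}

\section{The complex analytic variant}
\label{sec:Analytic}

We finish with Theorem~\ref{thm:Analytic}. The families of complex tori used below go back to Blanchard, Calabi and Sommese; see \cite[\S 7]{Catanese}. We observe that a torsor under such a family can kill coherent cohomology on the base. All spaces and sheaves in this section are complex analytic.

\begin{lemma}
\label{lem:Tori}
There is a proper surjective holomorphic submersion $q:X_0 \to \mathbf{P}^2$ such that the pullback map $H^2(\mathbf{P}^2,\cO(-3)) \to H^2(X_0,q^*\cO(-3))$ is zero.
\end{lemma}
\begin{proof}
Let $L \simeq \cO(-3)$ be the subbundle of $\cO^{\oplus 3}$ spanned by $(T_0^3,T_1^3,T_2^3)$. Let $L^\perp \subset \cO^{\oplus 3}$ be its orthogonal for the standard bilinear form. Give $H := \mathbf{C}^3 \oplus \mathbf{C}^3$ the real form $H_{\mathbf{R}} := \{(w,\overline{w})\}$, and choose a lattice $\Gamma \subset H_{\mathbf{R}}$. Define a vector bundle $V$ of rank $3$ by the exact sequence
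\begin{equation}
\label{eq:Tori}
0 \to L \oplus L^\perp \to H \otimes \cO \to V \to 0.
\end{equation}
If $(w,\overline{w})$ lies in a fibre of $L \oplus L^\perp$, then $w \cdot \overline{w} = 0$, so $w = 0$. Hence $H_{\mathbf{R}}$ maps isomorphically onto every fibre of $V$, and $\Gamma$ maps onto a lattice in it.

Fix $\kappa \in H^2(\mathbf{P}^2,L)$. As $H^2(\mathbf{P}^2,\cO) = 0$, the class $(\kappa,0)$ is the boundary, for \eqref{eq:Tori}, of the class in $H^1(\mathbf{P}^2,V)$ of some $V$-torsor $\widetilde{X}$. Put $X_0 := \widetilde{X}/\Gamma$. Then $q:X_0 \to \mathbf{P}^2$ is a proper submersion whose fibres are complex tori. The $q^*V$-torsor $q^*\widetilde{X}$ is induced from the $\Gamma$-torsor $\widetilde{X} \to X_0$. As $\Gamma \to q^*V$ factors through $H \otimes \cO_{X_0}$, the class of $q^*\widetilde{X}$ lifts to $H^1(X_0,H \otimes \cO_{X_0})$. So its boundary $(q^*\kappa,0)$ is zero.
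\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Analytic}]
Let $Y$ be the blowup of $\mathbf{C}^3$ at the origin, and put $X := X_0 \times_{\mathbf{P}^2} Y$. This is a complex manifold, and $f:X \to \mathbf{C}^3$ is proper and surjective. Let $\Delta$ be a polydisc centred at $0$, and set $U := \Delta \setminus \{0\}$. The bundle $\cO(-3)$ becomes trivial on $U$, and the generator $[\frac{1}{T_0T_1T_2}]$ of $H^2(\mathbf{P}^2,\cO(-3))$ pulls back to $[\frac{1}{z_0z_1z_2}] \in H^2(U,\cO)$. This class is nonzero, as one sees from Laurent expansions on the Stein cover by the sets $\{z_i \neq 0\}$. By Lemma~\ref{lem:Tori}, it dies in $H^2(f^{-1}(U),\cO_X)$. So $\cO \to Rf_*\cO_X$ does not split over $\Delta$.
\end{proof}

\begin{remark}
By Grauert's coherence theorem, the stalk of $Rf_*\cO_X$ at $0$ is a perfect $E_\infty$-algebra over the regular local ring $\mathbf{C}\{z_0,z_1,z_2\}$, and a splitting of it would spread out to a neighbourhood. So it does not split, although its generic fibre is nonzero. Thus the Euler characteristic hypothesis in Proposition~\ref{prop:Equal}(1) cannot be weakened to the hypothesis in (2).
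\end{remark}

\end{document}
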